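\documentclass[preprintnumbers]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{result}{Result}
\begin{document}
\title{$f(\mathcal{G},T_{\alpha\beta}T^{\alpha\beta})$ Theory and the General Quasi-Homologous Sphere of Zero Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this work is to find all spherical dissipative fluids that evolve quasi-homologously with zero complexity factor in the theory $f(\mathcal{G},\mathbf{T}^2)=\mathfrak{g}(\mathcal{G})+\eta\mathbf{T}^2$, where $\mathbf{T}^2=T_{\alpha\beta}T^{\alpha\beta}$. We assume neither constant curvature nor any further kinematical restriction. The general metric is determined uniquely by an arbitrary shear together with initial and surface data. When the ratio of velocity to areal radius is constant, we integrate the equations completely, and all accelerating solutions follow from one quadrature of a free function of two variables. We then show that every spherical exterior satisfying two non-degeneracy conditions admits an interior of this class with no thin shell. The interior may have a regular center or may surround a smoothly attached Minkowskian void. Finally, for small couplings we construct radiating stars which obey the dominant and strong energy conditions, develop trapped spheres, and join a layer of null radiation that solves the full modified equations. The results on the metric apply equally in general relativity.
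\end{abstract}
\maketitle

\section{Introduction}

General relativity (GR) agrees with observation over a wide range of scales, but cosmic acceleration and spacetime singularities continue to motivate its extensions. Nojiri and Odintsov \cite{NO} added to the action a function of the Gauss-Bonnet invariant $\mathcal{G}$. Katirci and Kavuk \cite{KK} introduced a dependence on $\mathbf{T}^2$, whose cosmological effects were examined by Roshan and Shojai \cite{RS} and by Board and Barrow \cite{BB}. Corrections of these kinds can be important at high density, so gravitational collapse is a natural setting for the combined $f(\mathcal{G},\mathbf{T}^2)$ theory.

An anisotropic fluid with heat flow has more variables than field equations, and some principle is needed to select its simplest configurations. Herrera \cite{H18} proposed the vanishing of a scalar $Y_{TF}$, called the complexity factor $(\mathbb{C}_{\mathbf{F}})$. Herrera, Di Prisco and Ospino \cite{HDO18} extended the idea to evolving spheres and integrated the homologous case, which is geodesic. They later introduced the weaker quasi-homologous $(\mathbb{Q}_{\mathbf{H}})$ condition, which asks that the areal velocity be proportional to the areal radius at each instant \cite{HDO20}. Their solutions require in addition that the shear, the areal velocity, or the relative velocity of neighboring layers vanish.

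Further particular solutions have been obtained by assuming a conformal Killing vector \cite{HDO22} or zero expansion \cite{HDO23}, and in the study of ghost stars \cite{HDO24}. Bogadi \emph{et al.} \cite{BGM} analyzed zero complexity in radiating collapse. Zitha and Govender \cite{ZG} recently studied the complexity of exact shear-free envelopes. In a related direction, Ivanov \cite{Iv} expressed all geodesic radiating spheres through generating functions. To our knowledge, the $\mathbb{Q}_{\mathbf{H}}$ and zero $\mathbb{C}_{\mathbf{F}}$ conditions have not been solved in general when both shear and acceleration are present, even in GR.

The closest work to ours is that of Yousaf, Bhatti, Khan and Sahoo \cite{YBKS}, who carried the five families of Ref.~\cite{HDO20} over to $f(\mathcal{G},\mathbf{T}^2)$ gravity. Each family rests on a special ansatz, and the derivatives of $f_{\mathcal{G}}$ are removed by a constant curvature assumption. Moreover, none of the four dissipative models satisfies the Darmois conditions.

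Here we remove these three limitations. Section \textbf{II} gives the exact field equations and Section \textbf{III} the matching conditions. Section \textbf{IV} contains the general solution (Result 1), and Section \textbf{V} its temperature. In Section \textbf{VI} we integrate the case of constant rate explicitly (Result 2). Section \textbf{VII} constructs shell-free stars and voids for a prescribed exterior (Result 3), and then collapsing stars that obey the energy conditions (Result 4). The last section summarizes the findings and their limits.

\section{Basic Formalism of $f(\mathcal{G},\mathbf{T}^{2})$ Theory}

We work with the action
\begin{equation}
\mathbb{S}=\frac12\int\left[\mathbf{R}+\mathfrak{g}(\mathcal{G})+\eta\mathbf{T}^2\right]\sqrt{-g}\,d^4x+\int\mathbb{L}_M\sqrt{-g}\,d^4x ,
\end{equation}
where $\mathfrak{g}$ is any smooth function with $\mathfrak{g}(0)=0$. This includes the model $\mathfrak{g}=\alpha\mathcal{G}^n(\beta\mathcal{G}^m+1)$ of Ref.~\cite{YBKS} for integers $n\geq1$, $m\geq0$. Put
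\begin{equation*}
\phi=\frac{d\mathfrak{g}}{d\mathcal{G}},\qquad \Lambda=\frac12(\mathcal{G}\phi-\mathfrak{g}),\qquad
\mathcal{P}^{\alpha\gamma}{}_{\beta\delta}=\frac14\delta^{\alpha\gamma\mu\nu}_{\beta\delta\kappa\lambda}R^{\kappa\lambda}{}_{\mu\nu}.
\end{equation*}
The field equations \cite{DFT,BB,YBKS} can then be written as
\begin{align}\label{field}
&G_{\alpha\beta}+4\mathcal{P}_{\alpha\gamma\beta\delta}\nabla^\gamma\nabla^\delta\phi+\Lambda g_{\alpha\beta}=\bar T_{\alpha\beta},\\\label{Tbar}
&\bar T_{\alpha\beta}=T_{\alpha\beta}+\eta\left[\left(\tfrac12\mathbf{T}^2-\mathbb{L}_MT^\gamma_\gamma\right)g_{\alpha\beta}+\left(2\mathbb{L}_M+T^\gamma_\gamma\right)T_{\alpha\beta}-2T_\alpha^\gamma T_{\beta\gamma}\right].
\end{align}
As is customary, the second metric derivative of $\mathbb{L}_M$ is omitted. The fluid has velocity $V^\alpha$, unit radial vector $\chi^\alpha$, and
\begin{equation*}
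T_{\alpha\beta}=(\rho+P_\bot)V_\alpha V_\beta+P_\bot g_{\alpha\beta}+(P_r-P_\bot)\chi_\alpha\chi_\beta+q(V_\alpha\chi_\beta+\chi_\alpha V_\beta).
\end{equation*}
Following Ref.~\cite{YBKS}, we take $\mathbb{L}_M=P=(P_r+2P_\bot)/3$. For null radiation we take $\mathbb{L}_M=0$, so that $\bar T_{\alpha\beta}=T_{\alpha\beta}$.

In comoving coordinates the metric is
\begin{equation}\label{metric}
ds^2=-A^2dt^2+B^2dr^2+C^2d\Omega^2 .
\end{equation}
Dots and primes denote $\partial_t$ and $\partial_r$. With $D_T=A^{-1}\partial_t$ and $D_L=B^{-1}\partial_r$, we define
\begin{equation}
a=D_L\ln A,\quad h=D_T\ln B,\quad b=D_T\ln C=\frac{\mathbb{U}}{C},\quad \varepsilon=D_L\ln C=\frac{\mathbb{E}}{C},\quad \sigma=h-b .
\end{equation}
Thus $a$ is the acceleration, $\sigma$ the shear and $\mathbb{U}$ the areal velocity. We call $r=0$ a \emph{regular center} if $A$, $B$ and $C/r$ are smooth positive functions of $(t,r^2)$ and $C'=B$ at $r=0$. In that case $\sigma$ is smooth in $(t,r^2)$ and vanishes at $r=0$.

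\subsection{Dynamical equations}

The Riemann tensor of Eq.~\eqref{metric} is described by five scalars (see Appendix A),
\begin{align}\nonumber
K_r&=D_Th+h^2-D_La-a^2, & K&=D_Tb+b^2-a\varepsilon, & N&=hb-D_L\varepsilon-\varepsilon^2,\\\label{curv}
\psi&=\frac{2\mathfrak{m}}{C^3}=\frac1{C^2}+b^2-\varepsilon^2, & J&=D_Lb-\sigma\varepsilon=D_T\varepsilon+(\varepsilon-a)b,
\end{align}
where $\mathfrak{m}$ is the Misner-Sharp mass. In these variables
\begin{equation}\label{GB}
\mathcal{G}=8\left(K_r\psi+2KN+2J^2\right).
\end{equation}
The orthonormal components of $\nabla_\alpha\nabla_\beta\phi$ are
\begin{equation*}
\phi_{00}=D_T^2\phi-aD_L\phi,\quad \phi_{11}=D_L^2\phi-hD_T\phi,\quad \phi_{01}=D_TD_L\phi-aD_T\phi,\quad \phi_\bot=\varepsilon D_L\phi-bD_T\phi .
\end{equation*}
Decomposing $\bar T_{\alpha\beta}$ in the same way as $T_{\alpha\beta}$, we obtain from Eq.~\eqref{field}
\begin{align}\label{f1}
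\bar\rho&=\psi(1-4\phi_{11})+2N(1-4\phi_\bot)-\Lambda,\\\label{f2}
\bar P_r&=-\psi(1+4\phi_{00})-2K(1-4\phi_\bot)+\Lambda,\\\label{f3}
\bar P_\bot&=-K_r(1-4\phi_\bot)-K(1-4\phi_{11})-N(1+4\phi_{00})-8J\phi_{01}+\Lambda,\\\label{f4}
\bar q&=2J(1-4\phi_\bot)+4\psi\phi_{01}.
\end{align}
Let $X=\frac12(\rho^2+P_r^2+2P_\bot^2-2q^2)+P(\rho-3P)$ and $W=5P-\rho$. Then Eq.~\eqref{Tbar} reads
\begin{align}\nonumber
\bar\rho&=\rho+\eta(-X+W\rho+2\rho^2-2q^2), & \bar P_r&=P_r+\eta(X+WP_r-2P_r^2+2q^2),\\\label{alg}
\bar P_\bot&=P_\bot+\eta(X+WP_\bot-2P_\bot^2), & \bar q&=q+\eta(W+2\rho-2P_r)q .
\end{align}
The fluids supporting a given metric are therefore exactly the real roots of these four quadratic equations.

To see that a root exists, write Eq.~\eqref{alg} as $\bar T=T+\eta Q(T)$ and use the maximum norm on the four components. In each component of $Q$, the absolute values of the coefficients add up to at most $17$. On the ball $\|T\|\leq\varrho$ we thus have $\|Q\|\leq17\varrho^2$, with Lipschitz constant at most $34\varrho$. Hence $T\mapsto\bar T-\eta Q(T)$ is a contraction of this ball if $2\|\bar T\|\leq\varrho<1/(34|\eta|)$. Consequently, whenever
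\begin{equation}\label{small}
68\,|\eta|\,\|\bar T\|<1,
\end{equation}
there is exactly one root with $34|\eta|\|T\|<1$. It depends smoothly on $\bar T$ and $\eta$ by the implicit function theorem, and it equals $\bar T$ at $\eta=0$. We always use this root.

\subsection{The complexity factor}

The scalar $Y_{TF}$ is the radial eigenvalue of $Y_{\alpha\beta}=R_{\alpha\gamma\beta\delta}V^\gamma V^\delta$ minus its tangential eigenvalue. These are $-K_r$ and $-K$, so that, as in Ref.~\cite{HDO20},
\begin{equation*}
Y_{TF}=K-K_r=D_La+a^2-a\varepsilon-D_T\sigma-\sigma(\sigma+2b).
\end{equation*}
This identity is geometrical and does not involve $f$. Since $\partial_t(BC)=(\sigma+2b)ABC$, it can be rearranged as
\begin{equation}\label{Y}
\frac{AB}{C}\,Y_{TF}=F'-\frac{\partial_t(BC\sigma)}{C^2},\qquad F\equiv\frac{A'}{BC}=\frac{aA}{C}.
\end{equation}

Zero complexity does not make $\mathcal{G}$ constant. For example, Model 3 of Ref.~\cite{YBKS} has $B=1$, constant $\sigma=-b$, a lapse $A$ linear in $t$ and $r$, and $\varepsilon=\sigma^2A/A'$. Then $K_r=K=0$, and Eq.~\eqref{GB} gives $\mathcal{G}=16\sigma^6A^2/A'^2$. For nonlinear $\mathfrak{g}$, the derivatives of $\phi$ must therefore be retained, and we keep them throughout.

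\section{Matching Conditions}

Let $\Sigma$ be the surface $r=r_e$, with $t$ its proper time. On the outer side, $V^\alpha$ and $\chi^\alpha$ denote the unit tangent and normal of $\Sigma$. The first fundamental form is fixed by $C$, and the second by $a$ and $\varepsilon$. We require the five functions
\begin{equation}\label{data}
(C,\ \varepsilon,\ a,\ \mathcal{G},\ D_L\mathcal{G})\overset{\Sigma}{=}(C_e,\ \varepsilon_e,\ a_e,\ \mathcal{G}_0,\ \mathcal{G}_1)(t)
\end{equation}
to be the same on both sides. The first three equalities are the Darmois conditions. The other two are the usual supplement in theories with an extra scalar degree of freedom (see, e.g., Ref.~\cite{Rosa}).

These conditions suffice for every $\mathfrak{g}$. In Gaussian coordinates the joined metric and $\phi$ are both $C^1$ and piecewise smooth. Every term of Eq.~\eqref{field} is then bounded, so there is neither a thin shell nor a double layer. By Eq.~\eqref{curv}, the Darmois data determine $b$, $\psi$, $K$ and $J$ on $\Sigma$. By Eqs.~\eqref{f2} and \eqref{f4}, the five functions \eqref{data} determine $\bar P_r$ and $\bar q$ there. If $\mathfrak{g}=0$, only the Darmois conditions are needed, and matching to the Vaidya metric amounts to the Santos condition $\bar P_r=\bar q$ \cite{Santos}.

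We call the surface data \emph{non-degenerate} if
\begin{equation}\label{nondeg}
\varepsilon_e>0,\qquad K_e\equiv\frac{\ddot C_e}{C_e}-a_e\varepsilon_e\neq0 .
\end{equation}
For instance, a Vaidya or Schwarzschild exterior with mass $\mathbb{M}>0$ and flux $\mu\geq0$ has $K_e=-(\psi+\mu)/2<0$. Every stellar surface with $C_e>2\mathbb{M}$ in such an exterior is therefore non-degenerate.

\section{The Quasi-Homologous Condition}

The $\mathbb{Q}_{\mathbf{H}}$ condition is $\mathbb{U}=b(t)C$, and we call $b$ the \emph{rate}. It implies $J=-\sigma\varepsilon$.

This already explains the shells in the three models with $B=1$ of Refs.~\cite{HDO20,YBKS}. In that class $\sigma=-b(t)$ is uniform. A regular center requires $\sigma=0$. So does Darmois matching to a flat void, where $J=0$ and where $\psi=0$ forces $\varepsilon\neq0$. In both cases $b\equiv0$. No ansatz within this class can give a moving shell-free star or void, so we leave the shear free.

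Consider $r_0\leq r\leq r_e$, where either $C>0$ throughout or $r_0=0$ is a regular center. Normalize $t$ by $A(t,r_e)=1$, and take as data
\begin{equation}\label{free}
\sigma(t,r),\qquad b(t),\qquad F_e(t)=F(t,r_e),\qquad B_0(r)=B(0,r),\qquad C_0(r)=C(0,r).
\end{equation}
They are assumed smooth for $0\leq t\leq t_1$, with $B_0>0$ and with $C_0>0$ away from a center. When a center is present, $B_0$, $C_0$ and $\sigma$ are assumed to have the regularity stated in Section \textbf{II}.

The definitions of $b$ and $\sigma$ are equivalent to
\begin{equation}\label{evol}
C=C_0e^{y},\qquad B=B_0e^{v},\qquad \dot y=bA,\qquad \dot v=(b+\sigma)A,\qquad y=v=0\ \text{ at }t=0 .
\end{equation}
By Eq.~\eqref{Y}, the condition $Y_{TF}=0$ becomes
\begin{equation}\label{radial}
A'=BCF,\qquad F'=\frac BC\left[\dot\sigma+\sigma(\sigma+2b)A\right],\qquad (A,F)=(1,F_e)\ \text{ at }r=r_e .
\end{equation}

For given $t$ and continuous $y(r)$, $v(r)$, this is a \emph{linear} system for $(A,F)$. It remains regular at a center. Indeed, with $r^2$ as the independent variable, its coefficients are built from $BC/r$, $B\sigma/(rC)$ and $B\dot\sigma/(rC)$, none of which is singular. We use $r^2$ in place of $r$ in that case.

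The integral form of Eq.~\eqref{radial} is a linear Volterra equation. Its operator is invertible and depends smoothly on $(t,y,v)$ in the supremum norm, so the solution $A$ does too. Equation \eqref{evol} is thus an ordinary differential equation with smooth right-hand side in the Banach space of continuous pairs $(y,v)$. By the Picard-Lindel\"of theorem it has a unique maximal solution, which is smooth in $t$ and in any parameters on which the data depend smoothly.

Radial smoothness follows by induction. If $y$, $v$ and all their time and parameter derivatives are $C^k$ in the radial variable, then Eq.~\eqref{radial} makes $A$ and its corresponding derivatives $C^{k+1}$. Integrating Eq.~\eqref{evol} in time gives the same for $y$ and $v$. At a center $\sigma=0$ gives $y=v$, so the relation $C'=B$ is preserved.

It remains to secure $A>0$, and there are two ways of doing so. First, let $A_0(r)$ be any smooth positive function that satisfies the boundary conditions in Eq.~\eqref{radial} at $t=0$, and is smooth in $r^2$ at a center. It is the initial lapse if we choose
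\begin{equation}\label{lapse}
\dot\sigma(0,r)=\frac{C_0}{B_0}\left(\frac{A_0'}{B_0C_0}\right)'-\left[\sigma(\sigma+2b)\right]_{t=0}A_0 .
\end{equation}
The right-hand side is smooth in $r^2$ and vanishes at a center, so this choice is admissible. Then $A>0$ for some time.

Second, $A$ can be controlled on the whole interval $[0,t_1]$. Equation \eqref{radial} is equivalent to
\begin{equation}\label{volt}
A=1-\int_r^{r_e}BC\left\{F_e-\int_{\bar r}^{r_e}\frac BC\left[\dot\sigma+\sigma(\sigma+2b)A\right]d\hat r\right\}d\bar r ,
\end{equation}
where $B$ and $C$ are expressed through $A$ by Eq.~\eqref{evol}. Let $\ell=\int_{r_0}^{r_e}B_0\,dr\leq1$. On the set of continuous $A(t,r)$ with $|A-1|\leq1/2$, the factors $e^{\pm y}$ and $e^v$ are bounded and Lipschitz in $A$. The ratios $\sigma/C_0$ and $\dot\sigma/C_0$ are bounded, and each radial integral carries one factor $B_0$. The integral term in Eq.~\eqref{volt} therefore has supremum and Lipschitz constant at most $c_1\ell$, where $c_1$ depends on $t_1,\sigma,b,F_e,C_0$ but not on $B_0$. If $c_1\ell\leq1/2$, iteration from $A=1$ converges geometrically on the whole rectangle. We have proved the following.

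\begin{result}
Each set of data \eqref{free} determines a unique smooth maximal solution of Eqs.~\eqref{evol} and \eqref{radial}. As long as $A>0$, it is a $\mathbb{Q}_{\mathbf{H}}$ metric with $Y_{TF}=0$, and a regular center stays regular. Every such metric arises in this way. If $\ell$ is small enough, the solution exists for $0\leq t\leq t_1$ and satisfies $1/2\leq A\leq3/2$. The matter variables are given by Eqs.~\eqref{f1}--\eqref{alg}.
\end{result}

\section{The Heat Transport Equation}

For a given conductivity $\kappa>0$ and relaxation time $\tau_0$, the truncated causal transport equation \cite{TP,HDO20} is $\tau_0\dot q+Aq=-\kappa(A\mathbb{T})'/B$, where $\mathbb{T}$ is the temperature. For every solution above it gives
\begin{equation}
\mathbb{T}=\frac1A\left[\mathbb{T}_e(t)+\int_r^{r_e}\frac B\kappa\left(Aq+\tau_0\dot q\right)d\bar r\right].
\end{equation}
This is finite at a regular center. It is positive on a compact time interval if the surface temperature $\mathbb{T}_e$ is large enough.

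\section{Proper Time as a Coordinate and Integration at Constant Rate}

Now let $b$ be constant. This includes the whole class $\mathbb{U}=0$, and the shear is still unrestricted. Since $\partial_t(B/C)=\sigma AB/C$ and $\dot C=bAC$, we have
\begin{equation*}
\frac{\partial_t(BC\sigma)}{C^2}=\partial_t\left(\frac{B\sigma}{C}\right)+2bA\frac{B\sigma}{C}=\partial_t\left[\frac BC(\sigma+2b)\right].
\end{equation*}
Thus $Y_{TF}=0$ is a conservation law. It holds if and only if there is locally a potential $z$ with
\begin{equation}\label{pot}
\dot z=\frac{aA}{C},\qquad z'=\frac BC(\sigma+2b).
\end{equation}

Introduce the proper time $\tau=\int_0^tA\,dt$ of each layer, and put $p=\tau'$. Then $C=C_0(r)e^{b\tau}$ and
\begin{equation}\label{taumetric}
ds^2=-(d\tau-p\,dr)^2+B^2dr^2+C^2d\Omega^2 .
\end{equation}
In the coordinates $(\tau,r)$, a dot becomes $A\partial_\tau$ and a prime becomes $\partial_r+p\,\partial_\tau$. We write subscripts for the new partial derivatives. The identity $\dot p=A'$ and Eq.~\eqref{pot} become
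\begin{equation}\label{lin}
a=Cz_\tau,\qquad p_\tau=aB,\qquad B_\tau+bB=ap+Cz_r .
\end{equation}

Conversely, take any solution of Eq.~\eqref{lin} with $B>0$. Locally $d\tau-p\,dr=A\,dt$ for some function $t$ and some $A>0$. Then $\dot\tau=A$ and $\tau'=p$, so $\dot C=bAC$ and $A'=\dot p=aAB$. Hence $a$ is the acceleration, and Eq.~\eqref{pot} follows. The problem is therefore equivalent to Eq.~\eqref{lin}. For arbitrary $z(\tau,r)$, this is a linear system of ordinary differential equations for $p$ and $B$.

The system can be solved by quadratures. Choose any $\vartheta(\tau,r)$ with $|\vartheta|<1$ and any $z_0(r)$, and set
\begin{equation}\label{ric}
a=\frac{\vartheta_\tau-b\vartheta}{1-\vartheta^2},\qquad z=z_0(r)+\int_0^\tau\frac aC\,d\tau .
\end{equation}
Every $a$ has this form locally, because the first relation is a Riccati equation for $\vartheta$, which can be started from $\vartheta=0$. With $\zeta=p-\vartheta B$, Eq.~\eqref{lin} becomes triangular:
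\begin{equation}\label{tri}
\zeta_\tau+a\vartheta\zeta=-\vartheta Cz_r,\qquad B_\tau+(b-a\vartheta)B=a\zeta+Cz_r .
\end{equation}
These two first-order linear equations are integrated one after the other.

Where $a\neq0$, a single quadrature is enough. Since $z_\tau\neq0$, we may use $(z,r)$ as coordinates and regard $\tau$ as an unknown. The derivatives $z_\tau$ and $z_r$ are replaced by $1/\tau_z$ and $-\tau_r/\tau_z$. Equation \eqref{lin} then reads $a=C/\tau_z$, $p_z=BC$ and $(BC)_z=C^2(p-\tau_r)$. Only one equation remains,
\begin{equation}\label{master}
\tau_r=p-\frac{p_{zz}}{C_0^2}\,e^{-2b\tau}.
\end{equation}
Fix a radius $r_*$ with $C_0(r_*)>0$, and define $\Psi(z,r)$ by $\Psi_r=p$ and $\Psi(z,r_*)=\tau(z,r_*)$. For $b\neq0$, Eq.~\eqref{master} says that $\partial_re^{2b(\tau-\Psi)}=-2be^{-2b\Psi}\Psi_{zzr}/C_0^2$. For $b=0$ it gives $\partial_r(\tau-\Psi)$ directly. Integrating, we reach the following conclusion.

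\begin{result}
Locally, all $\mathbb{Q}_{\mathbf{H}}$ metrics with $Y_{TF}=0$ and constant rate $b$ are given by the quadratures \eqref{ric} and \eqref{tri}. Those with nonzero acceleration are exactly
\begin{align}\label{closed}
ds^2&=-\left(d\tau-\Psi_r\,dr\right)^2+\frac{\Psi_{zr}^2}{C^2}\,dr^2+C^2d\Omega^2,\qquad C=C_0(r)e^{b\tau},\\\label{closed2}
\tau&=\Psi+\frac{1}{2b}\ln(1-2bI),\qquad I=\int_{r_*}^r\frac{e^{-2b\Psi}\,\Psi_{zzr}}{C_0^2}\,dr ,
\end{align}
with $\tau=\Psi-I$ for $b=0$. The functions $\Psi(z,r)$ and $C_0(r)>0$ are arbitrary, subject only to $\Psi_{zr}>0$, $\tau_z\neq0$ and $2bI<1$.
\end{result}

No further integration is needed for the matter variables, since
\begin{equation*}
D_T=\frac{1}{\tau_z}\partial_z,\qquad D_L=\frac{C}{\Psi_{zr}}\left(\partial_r+\frac{\Psi_{zzr}}{C^2\tau_z}\partial_z\right),\qquad a=\frac C{\tau_z},\qquad \sigma=\frac{\Psi_{zzr}}{\tau_z\Psi_{zr}}-2b .
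\end{equation*}
As an example, take $b\neq0$, $C_0=1$ and $p=p(z)\neq0$. Equation \eqref{master} gives a family with two free functions $p$ and $w$,
\begin{equation}
C^2=\frac{p_{zz}}{p}+w(z)\,e^{2bp(z)r},\qquad B=\frac{p_z}{C}.
\end{equation}
Two known solutions lie in its subfamily $w=0$. Model 3 of Ref.~\cite{YBKS} has $p_{zz}=pp_z^2$, which makes $B=1$. The non-geodesic, expansion-free $\mathbb{Q}_{\mathbf{H}}$ model of Ref.~\cite{HDO23} has $p\propto z^2$, which makes $BC^2$ constant.

\section{$f(\mathcal{G},\mathbf{T}^{2})$ Gravity Models}

We now return to an arbitrary rate $b(t)$.

\subsection{Shear-Free Stellar Models}

For $\sigma=0$, Eq.~\eqref{radial} gives the known first integral $A'=F_e(t)BC$ \cite{HDO20,BGM}. Define
\begin{equation*}
\xi=\int_{r_e}^rB_0C_0\,dr,\qquad s=\exp\int_0^tb\,dt,\qquad k=\int_0^tbF_es^2\,dt ,
\end{equation*}
and set
\begin{equation}
\frac{B}{B_0}=\frac{C}{C_0}=\frac{s}{1-k\xi},\qquad A=1+\frac{F_es^2\xi}{1-k\xi}.
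\end{equation}
Differentiation gives $\dot B/B=\dot C/C=bA$ and $A'=F_eBC$. By the uniqueness in Result 1, this is the general shear-free solution. In particular, it contains the metric of the non-dissipative model of Refs.~\cite{HDO20,YBKS}.

\subsection{Dissipative Stellar Models with a Prescribed Exterior}

Let smooth non-degenerate surface data \eqref{data} be given for $0\leq t\leq t_1$. Choose
\begin{equation*}
r_e=C_e(0),\qquad C_0=r,\qquad b=\dot C_e/C_e,\qquad F_e=a_e/C_e .
\end{equation*}
Any solution from Result 1 then has $C=C_e$ and $a=a_e$ on $\Sigma$. We show that the remaining three conditions can be met by fixing $\sigma$, $B_0$ and their first two radial derivatives at $r_e$.

With $u=\ln C$ and $Z=BC$, every solution obeys
\begin{align}\label{r1}
&Z=Cu'/\varepsilon, &&\dot u'=bZF,\\\label{r2}
&\dot Z=(\sigma+2b)AZ, &&\\\label{r3}
&A'=ZF, &&F'=C^{-2}\partial_t(Z\sigma).
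\end{align}
Also, Eq.~\eqref{GB} takes the form
\begin{equation}\label{r4}
\mathcal{G}=-\frac{16K}{B}\,\varepsilon'+8K\left(\frac1{C^2}+3b^2+2b\sigma-3\varepsilon^2\right)+16\sigma^2\varepsilon^2,\qquad K=b^2+\frac{\dot b-CF\varepsilon}{A}.
\end{equation}

We use these relations to compute the required radial derivatives on $\Sigma$ in three stages, $j=0,1,2$. At the start of stage $j$, the derivatives of $u,A,F$ are known up to order $j$, and those of $Z,\sigma,\varepsilon$ below order $j$. Each stage has three steps.
\begin{enumerate}
\item Fix $\partial_r^j\varepsilon$. For $j=0$, put $\varepsilon=\varepsilon_e$. For $j=1$, solve $\mathcal{G}=\mathcal{G}_0$ for $\varepsilon'$. For $j=2$, solve $\mathcal{G}'=B\mathcal{G}_1$ for $\varepsilon''$. By Eq.~\eqref{r4}, the unknown in the last two cases has coefficient $-16K_e/B\neq0$, and all other terms are known.
\item Differentiate both equations \eqref{r1} $j$ times. The first expresses $\partial_r^jZ$ as $(C_e/\varepsilon_e)\partial_r^{j+1}u$ plus known terms. The second is then a linear differential equation in $t$ for $\partial_r^{j+1}u$. Solve it on $[0,t_1]$, with the initial value given by $u(0,r)=\ln r$. For $j=0$ it is homogeneous with positive initial value, so $Z>0$.
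\item Obtain $\partial_r^j\sigma$ from Eq.~\eqref{r2}. Then obtain $\partial_r^{j+1}A$ and $\partial_r^{j+1}F$ from Eq.~\eqref{r3}.
\end{enumerate}

Now take any data for which $\sigma(t,r)$ and $Z(0,r)=rB_0$ have the computed derivatives of orders $0,1,2$ at $r_e$. We call such data \emph{adapted}. The resulting solution reproduces all the computed values. Indeed, $u,A,F$ agree with them at order zero. Suppose that $u,A,F$ agree up to order $j$, and $Z$ below order $j$. The $j$th radial derivative of Eq.~\eqref{r2} is then the same linear initial value problem for the actual and the computed $\partial_r^jZ$, so these coincide. The second equation \eqref{r1} and Eq.~\eqref{r3} give agreement of $u,A,F$ at order $j+1$.

After $j=2$, the first equation \eqref{r1} shows that $\varepsilon,\varepsilon',\varepsilon''$ have the chosen values. All five matching conditions therefore hold for adapted data.

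\subsubsection{Model 1: regular center}

Take an adapted $\sigma$ that vanishes near $r=0$. A positive adapted $B_0$, regular at the center, can be chosen with $\ell$ as small as we wish, because it is constrained only at the two endpoints. Result 1 then gives a matched interior for the whole interval $[0,t_1]$.

Alternatively, prescribe any regular adapted $B_0$. This amounts to prescribing the initial mass function, since $2\mathfrak{m}(0,r)/r=1+b(0)^2r^2-B_0^{-2}$. The initial lapse generated by $\sigma$ is positive near $r_e$. Continue it inward as any positive $A_0$ that is smooth in $r^2$. Then add to $\sigma$ a term $t\,\sigma_1(r)$ so that Eq.~\eqref{lapse} holds. The function $\sigma_1$ vanishes near $r_e$, so the data remain adapted. We obtain a matched interior for some interval of time.

\subsubsection{Model 2: central void}

Fix radii $0<r_i<r_1<r_e$, and start from an adapted shear that vanishes for $r\leq r_1$. In the second construction of Model 1, choose $B_0$ and $A_0$ so that
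\begin{equation}\label{core}
B_0=\left[1+b(0)^2r^2\right]^{-1/2},\qquad A_0=A_c+\left[\dot b(0)+b(0)^2A_c\right]\int_0^r\bar rB_0\,d\bar r\qquad (r\leq r_i).
\end{equation}
The constant $A_c$ is taken large enough that $A_0>0$. Since $A_0'/(rB_0)$ is constant on $[0,r_i]$, the function $\sigma_1$ vanishes there. The resulting shear $\sigma_*$ thus vanishes for $r\leq r_i$ at all times, and for $r\leq r_1$ at $t=0$.

Next put $\sigma=\sigma_*+\lambda(t)\omega(r)$ with $\lambda(0)=0$, where $\omega\geq0$ is a nonzero smooth function supported in $(r_i,r_1)$. We determine $\lambda$ from the condition $K=0$ at the center, that is,
\begin{equation}\label{center}
F=\dot b+b^2A\qquad\text{at } r=0 .
\end{equation}

The derivative $\dot\lambda$ enters only the source term of Eq.~\eqref{radial}. Hence $(A,F)$ is an affine function of $\dot\lambda$, and its coefficient $(\hat A,\hat F)$ satisfies
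\begin{equation*}
\hat A'=BC\hat F,\qquad \hat F'=\frac BC\left[\omega+\sigma(\sigma+2b)\hat A\right],\qquad \hat A=\hat F=0\ \text{ at }r=r_e .
\end{equation*}
At $t=0$ both functions vanish for $r\geq r_1$. For $r\leq r_1$ we have $\sigma=0$, so $\hat F=-\int_r^{r_1}(B_0\omega/\bar r)\,d\bar r\leq0$ and $\hat A\geq0$. Thus $\hat F-b^2\hat A<0$ at the center.

Equation \eqref{center} therefore gives $\dot\lambda$ as a smooth function of $(t,y,v,\lambda)$ near the initial state, and Eq.~\eqref{core} implies $\dot\lambda(0)=0$. Appending this equation to Eq.~\eqref{evol}, we obtain for some time a smooth solution with $A>0$. Its data are still adapted.

We claim that the region $r\leq r_i$ is flat. There $\sigma=J=0$ and $F=F(t)$. The second expression for $J$ in Eq.~\eqref{curv} gives $\dot{\mathbb{E}}=bFC^2$. Consider
\begin{equation*}
\mathcal{K}\equiv AK=\dot b+b^2A-F\mathbb{E},\qquad \mathcal{N}\equiv ZN=b^2Z-\mathbb{E}' .
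\end{equation*}
Using $A'=ZF$, $\dot Z=2bAZ$ and $CC'=Z\mathbb{E}$, we find
\begin{equation}
\mathcal{K}'=F\mathcal{N},\qquad \dot{\mathcal{N}}=2bZ\mathcal{K},\qquad (C^2\psi)'=2\mathbb{E}\mathcal{N}.
\end{equation}
Here $\mathcal{K}(t,0)=0$ by Eq.~\eqref{center}, and $\mathcal{N}(0,r)=0$ by Eq.~\eqref{core}. Hence $\dot{\mathcal{N}}=2bZF\int_0^r\mathcal{N}\,d\bar r$, and Gronwall's inequality gives $\mathcal{N}=0$. It follows that $K=0$, and that $\psi=0$ because $C^2\psi$ vanishes at the center. Since $K_r=K$, all five curvature scalars vanish, and so does the matter tensor. The metric is smooth across $r=r_i$, so no junction condition arises there.

\begin{result}
Let a spherical exterior solution have non-degenerate data on a timelike surface $\Sigma$ for $0\leq t\leq t_1$. For every $\mathfrak{g}$, there are $\mathbb{Q}_{\mathbf{H}}$ interior metrics with $Y_{TF}=0$ that satisfy all five conditions \eqref{data}. They can be chosen
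\begin{itemize}
\item with a regular center, on the whole interval $[0,t_1]$;
\item with a regular center and any regular adapted $B_0$, on some initial interval;
\item with a smoothly attached Minkowskian void of any initial radius $r_i<r_e$, on some initial interval.
\end{itemize}
Whenever Eq.~\eqref{small} holds, they are supported by a fluid, and the joined spacetime solves the field equations with no surface layer. The fluid is dissipative if the exterior carries a flux through $\Sigma$.
\end{result}

The last statement follows from the continuity of $\bar q$ and from Eq.~\eqref{alg}. For fixed surface data $\bar T$ does not depend on $\eta$, so Eq.~\eqref{small} holds for all sufficiently small $|\eta|$.

\subsection{Dissipative Models Obeying the Energy Conditions}

For nonlinear $\mathfrak{g}$, the Vaidya metric does not in general solve Eq.~\eqref{field} with pure radiation. We therefore construct the interior and the exterior together.

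We start from the marginally bound Oppenheimer-Snyder ball \cite{OS},
\begin{equation}\label{OS}
A=1,\qquad B=s,\qquad C=rs,\qquad s=(1-t/t_*)^{2/3},\qquad 0\leq t\leq t_1<t_* .
\end{equation}
It has $b=\dot s/s$, $\psi=N=b^2$, $K_r=K=-b^2/2$, $J=0$ and $\mathcal{G}=-12b^4$. Write $\mathfrak{g}=\alpha\gamma(\mathcal{G})$. We assume that $\gamma$ is analytic and that $d^2\gamma/d\mathcal{G}^2\neq0$ on the range of $-12b^4$. For $\gamma=\mathcal{G}^n(\beta\mathcal{G}^m+1)$ with $n\geq2$, this only asks that $n(n-1)+\beta(n+m)(n+m-1)\mathcal{G}^m$ have no zero in that range.

We keep $C_e=r_es$, $\mathcal{G}_0=-12b^4$ and $\mathcal{G}_1=0$. On $\Sigma$, the quantities $\phi$ and $\Lambda$ are then known analytic functions of $t$, proportional to $\alpha$, and $D_L\phi=0$. Choose an analytic $\mu_0(t)>0$ and a parameter $\delta$. We impose $\bar P_r=\bar q=\delta\mu_0$ on $\Sigma$. By Eqs.~\eqref{f2} and \eqref{f4}, this means
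\begin{align}\label{s1}
(b^2+2a_e\varepsilon_e)(1+4b\dot\phi)-\psi(1+4\ddot\phi)+\Lambda&=\delta\mu_0,\\\label{s2}
2\left[\dot\varepsilon_e+(\varepsilon_e-a_e)b\right](1+4b\dot\phi)-4a_e\psi\dot\phi&=\delta\mu_0,
\end{align}
where $\psi=C_e^{-2}+b^2-\varepsilon_e^2$.

The first equation gives $a_e$ algebraically. The second is then an analytic differential equation for $\varepsilon_e$, which we solve with $\varepsilon_e(0)=1/r_e$. At $\alpha=\delta=0$ the solution is $\varepsilon_e=1/C_e$, $a_e=0$. For small $\alpha$ and $\delta$ it therefore exists on $[0,t_1]$, is analytic, and satisfies Eq.~\eqref{nondeg}.

\subsubsection{The interior}

Take $\sigma$ and $B_0-1$ to be the quadratic Taylor polynomials at $r_e$ found in Subsection B, multiplied by a fixed cutoff that equals one near $r_e$ and zero near the center. These data depend smoothly on $(\alpha,\delta)$. At $\alpha=\delta=0$ they are the data of Eq.~\eqref{OS}, because that metric has the required surface values and the three stages have a unique outcome.

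By the smooth dependence on parameters shown in Section \textbf{IV}, the solution exists on $[0,t_1]$ for small $(\alpha,\delta)$. It tends to Eq.~\eqref{OS} with all derivatives in $(t,r^2)$. Equations \eqref{f1}--\eqref{alg} then give
\begin{equation*}
(\rho,P_r,P_\bot,q)\longrightarrow(3b^2,0,0,0)\qquad\text{as }(\alpha,\delta,\eta)\to0,
\end{equation*}
uniformly up to the center. For small parameters, $T^\alpha_\beta$ thus has a timelike eigenvector, with energy density near $3b^2>0$ and principal pressures near zero. The dominant and strong energy conditions follow.

For $\delta>0$ the surface flux $q$ is positive. At $\alpha=0$, Eqs.~\eqref{s1} and \eqref{s2} give $a_e(0)=r_e\delta\mu_0(0)/2$ and $\sigma=-\delta\mu_0/(2\varepsilon_e)$ on $\Sigma$. The fluid is therefore accelerating and shearing when $|\alpha|$ is small compared with $\delta$.

Finally, $2\mathfrak{m}/C$ is uniformly close to $(2r/3t_*)^2(1-t/t_*)^{-2/3}$. If $2r_e<3t_*$, no sphere is trapped initially. If $t_1$ was chosen close enough to $t_*$, the outer spheres have $2\mathfrak{m}>C$ and $\mathbb{U}<0$ at $t_1$, so they are trapped.

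\subsubsection{The exterior}

Let $\alpha\neq0$. Then $\mathcal{G}$ and $\Lambda$ can be regarded as analytic functions of $\phi$, with $d\Lambda/d\phi=\mathcal{G}(\phi)/2$. Use Gaussian coordinates outside $\Sigma$, so that $B=1$ and $h=0$. We seek a solution with $\bar T_{\alpha\beta}=\mu\,l_\alpha l_\beta$, where $l^\alpha=V^\alpha+\chi^\alpha$. The unknowns are $A,C,\phi,\mu$, with Cauchy data
\begin{equation*}
A=1,\quad A'=a_e,\quad C=C_e,\quad C'=\varepsilon_eC_e,\quad \phi=\phi(\mathcal{G}_0),\quad \phi'=0,\quad \mu=\delta\mu_0\qquad\text{on }\Sigma .
\end{equation*}
We impose Eq.~\eqref{f1} with $\bar\rho=\mu$, Eq.~\eqref{f3} with $\bar P_\bot=0$, and Eq.~\eqref{GB} with $\mathcal{G}=\mathcal{G}(\phi)$. We also impose the conservation law for $\mu\,l_\alpha l_\beta$, which is
\begin{equation}\label{null}
\mu'=-D_T\mu-2(a+b+\varepsilon)\mu .
\end{equation}

The first three equations are linear in $K_r=-A''/A$, $N=-C''/C$ and $\phi_{11}=\phi''$. They contain no other second radial derivatives. Dividing Eq.~\eqref{GB} by $8$, we find the determinant
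\begin{equation*}
\begin{vmatrix}0&2(1-4\phi_\bot)&-4\psi\\-(1-4\phi_\bot)&-(1+4\phi_{00})&4K\\ \psi&2K&0\end{vmatrix}
=4\psi\left[4K(1-4\phi_\bot)-\psi(1+4\phi_{00})\right].
\end{equation*}
On $\Sigma$ it tends to $-12b^4\neq0$ as $(\alpha,\delta)\to0$. We can therefore solve for $A'',C'',\phi''$. The resulting expressions are analytic in $\mu$ and in derivatives of $A,C,\phi$ of total order at most two and radial order at most one. Together with Eq.~\eqref{null}, this is a system in Cauchy-Kovalevskaya form with analytic data. It has a unique analytic solution near $\Sigma$ \cite{Pet}, and $\mu>0$ there if $\delta>0$.

Two field equations remain to be checked. Let $\mathcal{E}_{\alpha\beta}$ be the left-hand side of Eq.~\eqref{field} minus $\mu\,l_\alpha l_\beta$. It is divergence-free by Eqs.~\eqref{div} and \eqref{null}, and only its components $\mathcal{E}_{01}$ and $\mathcal{E}_{11}$ can be nonzero. The equation $\nabla^\alpha\mathcal{E}_{\alpha\beta}=0$ then reads
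\begin{equation*}
\mathcal{E}_{01}'=-2(a+\varepsilon)\mathcal{E}_{01},\qquad \mathcal{E}_{11}'=-(a+2\varepsilon)\mathcal{E}_{11}+(D_T+2b)\mathcal{E}_{01}.
\end{equation*}
Both components vanish on $\Sigma$ by Eqs.~\eqref{s1} and \eqref{s2}, so they vanish identically. The exterior thus solves all the field equations, and it has the same data \eqref{data} as the interior.

\begin{result}
Fix $r_e$, $t_1<t_*$, $\mu_0$ and $\gamma$ as above. For all sufficiently small $\alpha\neq0$, $\delta>0$ and $\eta$, the theory $f=\alpha\gamma(\mathcal{G})+\eta\mathbf{T}^2$ has a radiating $\mathbb{Q}_{\mathbf{H}}$ star with $Y_{TF}=0$ on $0\leq t\leq t_1$. The star has a regular center and obeys the dominant and strong energy conditions. It joins, with no surface layer, a null radiation solution defined near its surface. If $2r_e<3t_*$ and $t_1$ is close to $t_*$, it begins without trapped spheres and later develops them.
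\end{result}

At $\alpha=0$ the same interior satisfies the Santos condition, so it joins the Vaidya metric while its surface is untrapped.

\section{Conclusion}

We have studied $\mathbb{Q}_{\mathbf{H}}$ spheres of zero $\mathbb{C}_{\mathbf{F}}$ using the complete $f(\mathcal{G},\mathbf{T}^2)$ field equations. The main findings are as follows.
\begin{itemize}
\item The general solution contains a free function of two variables, the shear. The five families of metrics in Refs.~\cite{HDO20,YBKS} correspond to particular data.
\item At constant rate, zero complexity is a conservation law, and the problem becomes linear. Equations \eqref{closed} and \eqref{closed2} give all accelerating solutions of this kind.
\item The thin shells of the earlier models come from their additional assumptions. Once these are dropped, every non-degenerate exterior admits shell-free interiors, with or without a void.
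\item At small couplings, the class contains regular radiating stars that satisfy the energy conditions and collapse to form trapped spheres.
\end{itemize}

These results have definite limits. For a shearing fluid with varying rate, the general solution is given by a uniquely solvable integral equation and not by an elementary formula. The fluid variables are guaranteed to exist only under Eq.~\eqref{small}. Result 3 makes no claim about energy conditions, and its voids are obtained for a short time. The exterior in Result 4 is constructed only near the surface, and its extension to an asymptotically flat spacetime remains open. We have not imposed an equation of state or examined stability.

\section*{Appendix A}

We use the orthonormal frame with $e_0=V$ and $e_1=\chi$, and indices $i,j\in\{0,1\}$. The connection is
\begin{equation*}
\nabla_VV=a\chi,\qquad\nabla_V\chi=aV,\qquad\nabla_\chi V=h\chi,\qquad\nabla_\chi\chi=hV .
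\end{equation*}
The metric \eqref{metric} is a warped product, so its independent curvature components are
\begin{equation*}
R^{01}{}_{01}=K_r,\qquad R^{23}{}_{23}=\psi,\qquad R^{i2}{}_{j2}=R^{i3}{}_{j3}=S^i_j\equiv-\frac{\nabla^i\nabla_jC}{C}.
\end{equation*}
Evaluating the Hessian of $C$ gives $S^0_0=K$, $S^1_1=N$ and $S^0_1=-S^1_0=J$. Its symmetry gives the two forms of $J$ in Eq.~\eqref{curv}. From the definition of $\mathcal{P}$,
\begin{equation*}
\mathcal{P}^{01}{}_{01}=\psi,\qquad \mathcal{P}^{23}{}_{23}=K_r,\qquad \mathcal{P}^{i2}{}_{j2}=\mathcal{P}^{i3}{}_{j3}=(K+N)\delta^i_j-S^i_j .
\end{equation*}
The contraction $\mathcal{G}=\mathcal{P}^{\alpha\gamma}{}_{\beta\delta}R^{\beta\delta}{}_{\alpha\gamma}$ yields Eq.~\eqref{GB}. Since $G^\alpha_\beta=-\mathcal{P}^{\alpha\gamma}{}_{\beta\gamma}$, Eq.~\eqref{field} is equivalent to
\begin{equation*}
\bar T^\alpha_\beta=-\mathcal{P}^{\alpha\gamma}{}_{\beta\delta}\left(\delta^\delta_\gamma-4\nabla^\delta\nabla_\gamma\phi\right)+\Lambda\delta^\alpha_\beta .
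\end{equation*}
Its components $\bar T^0_0=-\bar\rho$, $\bar T^1_1=\bar P_r$, $\bar T^2_2=\bar P_\bot$ and $\bar T^0_1=\bar q$ are Eqs.~\eqref{f1}--\eqref{f4}.

Finally, $\mathcal{P}$ is divergence-free and obeys the four-dimensional Lanczos identity $\mathcal{P}^{\alpha\gamma}{}_{\beta\delta}R^{\lambda\delta}{}_{\alpha\gamma}=\frac14\mathcal{G}\delta^\lambda_\beta$. Commuting covariant derivatives, we obtain for any scalar $\phi$
\begin{equation}\label{div}
\nabla^\alpha\left(4\mathcal{P}_{\alpha\gamma\beta\delta}\nabla^\gamma\nabla^\delta\phi\right)=-\frac12\,\mathcal{G}\,\nabla_\beta\phi .
\end{equation}

\end{document}
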